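\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\medskip}

\title{Jumping Lines and the Energy Density of an Instanton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stable rank 2 bundle on $\PP^3$ with $c_1=0$ is not determined by its jumping lines. We construct bundles, exponentially many in $c_2$, that split in the same way on every line. We also give an explicit condition on the singularities of the jumping divisor under which an instanton bundle is determined. For $SU(2)$ instantons of any charge on the round $S^4$, the energy density determines every instanton up to finitely many choices, and determines almost every instanton uniquely.
\end{abstract}

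\maketitle

\head{1. Background and Statement of Results}

Since the 1970s, vector bundles on projective space have been studied by restricting them to lines. The lines on which a bundle degenerates form a hypersurface in the Grassmannian, and a hypersurface is a much simpler object than a bundle. It is natural to ask how much is lost in passing from one to the other.

Throughout, a {\it bundle} is a stable rank 2 holomorphic vector bundle $E$ on $\PP^3$ with $c_1=0$. Its {\it charge} is $k=c_2(E)$. It is an {\it instanton bundle} if $H^1(E(-2))=0$. Let $G\subset\PP^5$ be the Grassmannian of lines in $\PP^3$. A line $l$ has {\it order} $a\ge0$ if $E|_l\cong\OO(a)\oplus\OO(-a)$. By the Grauert--M\"ulich theorem the general line has order 0. Barth [B1] showed that the remaining lines, the {\it jumping lines}, form a divisor $J=\{\tau=0\}$ of degree $k$ in $G$.

On $\PP^2$ the jumping lines form a curve. Barth [B2] recovered the bundle from this curve together with a theta characteristic. Le Potier and Tikhomirov [LT] proved that for a general bundle with $k\ge4$ the curve alone suffices. On $\PP^3$ the divisor $J$ carries far more information, since it contains the jumping curve of every plane. Does it always determine $E$? Questions of this kind are as old as the subject (compare Hartshorne's treatment of charge 2 in [H1], and the problems collected in [H2]), but we know of no answer to this one in the literature.

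The question has a counterpart in gauge theory. Let $\MM_k$ be the moduli space of $SU(2)$ instantons of charge $k\ge1$ on the round $S^4$. The twistor correspondence [AW, ADHM] embeds $\MM_k$ in the space of instanton bundles, and knowing $J$ turns out to be the same as knowing the energy density $e(A)=|F_A|^2\,d\,\mathrm{vol}$. So we are asking whether an instanton can be recovered from its density. Hitchin [Hi] proposed giving $\MM_k$ the information metric of this family of densities. It is a Riemannian metric only where $A\mapsto e(A)$ is an immersion. Groisser and Murray [GM] took up the problem of nondegeneracy, and proved it near the ends of certain moduli spaces of charge one.

To state our results, recall that $T_lG$ is a space of $2\times2$ matrices, with the determinant as conformal structure. A covector is {\it nondegenerate} if it has rank 2. At a singular point of $J$ the Hessian of $\tau$ is defined up to scale, and we may ask whether its trace with respect to the conformal structure is zero. We call $J$ {\it ordinary} if, at all but finitely many of its singular points, the Hessian has rank at least 3 and nonzero trace.

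\noindent{\bf Theorem 1.} {\it
{\rm(a)} For each $c\ge3$ there are $\frac1c\binom{2c-2}{c-1}$ pairwise non-isomorphic bundles of charge $2c-1$ that have the same reduced irreducible divisor $J$, and for which every line has the same order.

{\rm(b)} If $d\tau$ is nondegenerate at some point of $J$, then only finitely many bundles have divisor $J$.

{\rm(c)} If an instanton bundle has an ordinary divisor, then no other bundle has that divisor. Being ordinary is a Zariski open condition, and it holds for some instanton bundle of every charge.}

\noindent{\bf Theorem 2.} {\it Let $k\ge1$. Every fiber of the map $A\mapsto e(A)$ on $\MM_k$ is finite. If $A$ lies outside a certain closed real-analytic subset of $\MM_k$ of measure zero, then every instanton with density $e(A)$ is gauge equivalent to $A$.}

Part (a) answers the question for stable bundles. For instantons on $S^4$, Theorem 2 stops short of uniqueness on the exceptional set, and we leave that open. One could also approach (b), and for $k\ge4$ a non-explicit form of (c), by restricting to planes. We do not use the results on $\PP^2$.

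In section 2 we compute $\tau$ to second order at a jumping line, and lift the jumping lines to $\PP(E)$. Section 3 contains the examples, which come from rational functions with the same critical points. Section 4 shows that an ambiguity of this kind is the only one, which gives finiteness. In section 5 we prove uniqueness by reading the lines of order $\ge2$ off the singularities of $J$. Section 6 returns to $S^4$, and ends with an application to Hitchin's metric.

\head{2. Lifting Jumping Lines}

Let $I\subset\PP^3\times G$ be the incidence variety, with projections $p$ to $\PP^3$ and $q$ to $G$. The complex $Rq_*p^*E(-1)$ is represented, compatibly with base change, by a map $\phi:F^0\to F^1$ of vector bundles of equal rank on $G$. By definition $\tau=\det\phi$. The corank of $\phi$ at $l$ is $h^0(E(-1)|_l)$, which is the order of $l$. In particular, smooth points of the divisor $J$ have order 1.

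Let $\theta=\operatorname{coker}\phi=R^1q_*p^*E(-1)$, a sheaf on $J$. The relative canonical bundle of $q$ is $p^*\OO(-2)\otimes q^*\OO(1)$, and $E\cong E^*$. Relative duality therefore gives $\mathcal Ext^1(\theta,\OO_G)\cong\theta(1)$, that is,
\begin{equation}
\theta\cong\mathcal Hom(\theta,\OO_J(k-1)).
\end{equation}

Let $N\cong\OO(1)^2$ be the normal bundle of a line $l$. Then
$$T_lG=H^0(N)=H^0(N(-1))\otimes H^0(\OO_l(1)).$$
The multiplication map $S^2H^0(N)\to H^0(S^2N)$ has a one-dimensional kernel, spanned by the inverse of the determinant form. So a quadratic form on $T_lG$ has trace zero exactly when it factors through $H^0(S^2N)$.

If $l$ has order $a\ge1$, the subbundle $\OO(a)\subset E|_l$ lifts $l$ to a curve $\tilde l$ in the fourfold $\PP(E)$ of lines in $E$. Its normal bundle is an extension
\begin{equation}
0\to\OO(-2a)\to N_{\tilde l}\to N\to0 .
\end{equation}

\noindent{\bf Lemma 1.} {\it Let $l$ have order 1.

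{\rm(i)} $N_{\tilde l}$ is trivial if and only if $d\tau$ is nondegenerate at $l$.

{\rm(ii)} If $d\tau=0$ at $l$, then the Hessian of $\tau$ at $l$ has trace zero.}

Part (ii) is a second-order form of the observation of Atiyah and Ward [AW] that an extension of $\OO(-1)$ by $\OO(1)$ jumps where a harmonic function vanishes.

\noindent{\it Proof:} Put $F=E(-1)$, so that $F|_l=\OO\oplus\OO(-2)$, and let $s$ span $H^0(F|_l)$. Let $\mathcal I$ be the ideal of $l$ in $\PP^3$, and let $\mathfrak m$ be the ideal of the point $l$ in $G$. Suppose $s$ has been extended to a section of $F/\mathcal I^mF$, for some $m\ge1$. The obstruction to extending it one step further is a class $o_m\in H^1(l,F\otimes S^mN^*)$.

The pullback of $\mathcal I$ to $I$ is contained in the pullback of $\mathfrak m$. Hence the extension gives a section of $p^*F$ modulo $\mathfrak m^m$ that reduces to $s$. Near $l$, the map $\phi$ is the direct sum of an isomorphism and the $1\times1$ matrix $\tau$, and such a section is a unit killed by $\tau$ modulo $\mathfrak m^m$. Thus $\tau\in\mathfrak m^m$, and the obstruction to lifting the section modulo $\mathfrak m^{m+1}$ is the degree $m$ term $\tau_m$ of $\tau$. Obstructions commute with pullback. So, up to a nonzero constant,
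\begin{equation}
\tau_m(n)=o_m\cdot n^m\in H^1(l,F)\cong\CC,\qquad n\in H^0(N).
\end{equation}

For $m=1$ we have $H^1(F\otimes N^*)=H^1(N^*(-2))$, which is Serre dual to $H^0(N)$. Equation (3) then identifies $o_1$ with $d\tau$. If $d\tau=0$, we may apply (3) with $m=2$. It shows that $\tau_2$ factors through $H^0(S^2N)$, which is (ii).

The class of the extension (2) is the obstruction to extending the lift $l\to\PP(E)$ to the first neighborhood of $l$, and this is again $o_1$. Twist (2) by $\OO(-1)$. The connecting map $H^0(N(-1))\to H^1(\OO(-3))$ is then the $2\times2$ matrix $d\tau$. It is invertible exactly when $N_{\tilde l}(-1)$ has no cohomology, that is, when $N_{\tilde l}$ is trivial. QED.

Let $J^\circ\subset J$ be the open set where $d\tau$ is nondegenerate. It is smooth and consists of lines of order 1. Their lifts define a morphism over $\PP^3$,
\begin{equation}
\pi_E:q^{-1}(J^\circ)\to\PP(E).
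\end{equation}
For $l\in J^\circ$ the natural map $T_lJ\to H^0(N_{\tilde l})$ is injective, because its composition with the map to $H^0(N)$ is. Both spaces have dimension 3, and $N_{\tilde l}$ is trivial. Therefore {\it $\pi_E$ is \'etale.} Note that the source of $\pi_E$ depends only on $J$.

\head{3. Bundles with the Same Jumping Lines}

Let $t,u,v,w$ be coordinates on $\PP^3$ and let $c\ge3$. Let $f,g$ be coprime forms of degree $c$ in $u,v$, and put $h=w^{2c-1}$. The four forms $t,f,g,h$ have no common zero. So
\begin{equation}
\OO(-c)\xrightarrow{\ (t,f,g,h)^T\ }\OO(1-c)\oplus\OO\oplus\OO\oplus\OO(c-1)\xrightarrow{\ (-h,-g,f,t)\ }\OO(c)
\end{equation}
is a monad. Its cohomology $E_{f,g}$ is locally free of rank 2, with $c_1=0$ and $c_2=c^2-(c-1)^2=2c-1$. These are special members of the family of generalized null correlation bundles [BH, E].

A global section of $E_{f,g}$ is a relation $-ga_1+fa_2+ta_3=0$ with $a_1,a_2$ constant. There is no nonzero relation of this form, so $E_{f,g}$ is stable. The module $\bigoplus_jH^1(E_{f,g}(j))$ is a shift of $\CC[t,u,v,w]/(t,f,g,h)$. The degree $c$ part of its annihilator, taken modulo $t$, is the pencil $\langle f,g\rangle$. Different pencils therefore give non-isomorphic bundles.

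We now find the order of every line. First let $l$ meet the plane $t=0$ in a single point $\xi$. Parametrize $l$ as $\xi+z\xi'$ with $t(\xi')=1$, so that $t=z$. Away from $\xi$, the map
$$(a_0,a_1,a_2,a_3)\mapsto(y_1,y_2)=(a_1-a_0f/t,\ a_2-a_0g/t)$$
identifies $E_{f,g}$ with $\OO^2$. A meromorphic pair $(y_1,y_2)$ is a regular section of $E_{f,g}$ at $\xi$ exactly when there is a regular germ $a_0$ for which
\begin{equation}
y_1+\frac{a_0f}z,\qquad y_2+\frac{a_0g}z,\qquad\frac{ha_0+gy_1-fy_2}z
\end{equation}
are all regular. (These are $a_1$, $a_2$ and $a_3$.)

For a global section of $E_{f,g}(-1)|_l$, the $y_i$ are sections of $\OO(-1)$ with at most a simple pole at $\xi$. Hence they are constant multiples of $1/t$. The first two conditions in (6) give
$$(y_1,y_2)=-a_0(0)\,(f(\xi),g(\xi))/t .$$
For a nonzero section $a_0(0)\neq0$, and the third condition becomes
\begin{equation}
f\dot g-g\dot f=h\quad\hbox{at }z=0,
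\end{equation}
where the dot is $d/dz$. Conversely, (7) forces $(f(\xi),g(\xi))\ne0$, since $f,g,h$ do not all vanish at $\xi$, and so produces a nonzero section. Thus $l$ has order 1 if (7) holds, and order 0 otherwise.

Let $W=f_ug_v-f_vg_u$ be the Wronskian, and let $P_{ij}=\xi'_i\xi_j-\xi'_j\xi_i$ be the Pl\"ucker coordinates of $l$. By Euler's identity, (7) reads
\begin{equation}
W(P_{tu},P_{tv})\,P_{uv}+c\,P_{tw}^{\,2c-1}=0 .
\end{equation}
On the chart $P_{tu}=1$, with coordinates $P_{tv},P_{tw},P_{uv},P_{uw}$, the left side is linear in $P_{uv}$ with coprime coefficients. It does not vanish identically on $P_{tu}=0$. So (8) defines a reduced irreducible divisor. It agrees with the support of $J$ away from the lines in the plane $t=0$, which have codimension 2, and it has the same degree as $J$. Hence it is $J$.

Next let $l$ lie in the plane $t=0$. On that plane the last summand of (5) gives a map $\OO(c-1)\to E_{f,g}$, whose zero scheme is $f=g=0$. If $l$ misses the point $u=v=0$, the map has no zero on $l$, and $l$ has order $c-1$. If $l$ passes through that point, the map has a zero of multiplicity $c$, and $l$ has order $2c-1$.

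We conclude that $J$, and the order of every line, depend only on $W$. It remains to count the pencils with a given Wronskian, which is classical Schubert calculus [EH, G]. The Wronskian is linear in $f\wedge g$ and is nonzero when $f,g$ are independent. So it defines a finite map from the Grassmannian of pencils, of dimension $2c-2$, to the projective space $\PP^{2c-2}$ of forms $W$. The degree of this map is the degree of the Grassmannian, which is the Catalan number $\frac1c\binom{2c-2}{c-1}$.

A general $W$ has that many preimages. They are coprime pencils, since a common factor of $f$ and $g$ gives a double root of $W$. In each of them we rescale $g$ so that the Wronskian is exactly $W$. This proves Theorem 1(a).

The smallest example has charge 5. The pairs
$$(u^3+6uv^2,\ v^3+6u^2v)\qquad\hbox{and}\qquad(2u^3-uv^2,\ 3u^2v-6v^3)$$
both have $W=18u^4-99u^2v^2+18v^4$.

\head{4. Finiteness}

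The jumping lines through a general point $x$ form a plane curve, and (4) maps this curve to the projective line $\PP(E_x)$. We will see that $J$ confines the critical points of this map, and that the map determines $E$. First we need to know when such curves are irreducible.

\noindent{\bf Lemma 2.} {\it Let $K\subset G$ be an irreducible hypersurface. Suppose that its conormal is nondegenerate at some smooth point, or that there is no plane all of whose lines belong to $K$. Then the generic fiber of $p:q^{-1}(K)\to\PP^3$ is geometrically irreducible.}

\noindent{\it Proof:} Let $K^\circ$ be the set of smooth points with nondegenerate conormal, and suppose first that it is nonempty. For $l\in K^\circ$ and $x\in l$, the sections of $N$ vanishing at $x$ do not all lie in $T_lK$. Hence $T_lK\to N_x$ is onto, and $p$ is a submersion on $q^{-1}(K^\circ)$.

Let $\nu:Z\to\PP^3$ be the normalization of $\PP^3$ in the algebraic closure of $\CC(\PP^3)$ inside the function field of $q^{-1}(K)$. On $q^{-1}(K^\circ)$ the map $p$ factors through $Z$. Local sections of $p$ give local sections of $\nu$, and $Z$ is locally irreducible. So $\nu$ is a local biholomorphism along the image of $q^{-1}(l)$, for any $l\in K^\circ$.

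It follows that $\nu$ has a section over a neighborhood of $l$, and hence over all nearby lines. By Bertini's theorem the preimage in $Z$ of a general line is irreducible. Therefore $\nu$ has degree 1, as required.

Now suppose that $K^\circ$ is empty. We follow the classical description of such hypersurfaces (see [GKZ, Chapter 4]). Write $T_lG=\operatorname{Hom}(L,\CC^4/L)$, where $l=\PP(L)$. The conormal at a smooth point has the form $n\mapsto\eta(n(y))$, for a point $y\in l$ and a plane $\eta\supset l$. Thus $\eta(dy)=0$ along $K$.

The image $\Lambda$ of $l\mapsto(y,\eta)$ is then an integral variety of the contact structure on the five-dimensional space of such flags, so $\dim\Lambda\le2$. The fiber over $(y,\eta)$ lies in the pencil of lines through $y$ in $\eta$. Hence $\Lambda$ is an irreducible surface, and $K$ is swept out by these pencils.

If the planes $\eta$ form a family of dimension at most 1, then one of them carries a curve of points $y$, and $K$ contains all the lines in it. This is excluded. So $\Lambda$ has two-dimensional image in the dual of $\PP^3$. The lines of $K$ through a general $x$ correspond birationally to the curve $\{\eta(x)=0\}\subset\Lambda$, which is irreducible by Bertini's theorem. QED.

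We now prove Theorem 1(b). Let $K$ be a component of $J$ that meets $J^\circ$. Let $x$ be the generic point of $\PP^3$, and let $\Omega$ be an algebraic closure of $\CC(\PP^3)$. Let $C$ be the normalization, over $\Omega$, of the curve of lines of $K$ through $x$. It is irreducible by Lemma 2, and $\OO_G(1)$ has some degree $\delta\le k$ on it.

Each bundle $E$ with divisor $J$ gives a map $\pi_E:C\to\PP(E_x)$. It is \'etale at the points of $C$ that lie in $J^\circ$. So its critical points lie in a finite set that does not depend on $E$.

Next we bound its degree. Pull $\phi$ back to $C$, where it has generic corank 1. Let $\mathcal K$ be its kernel, and $\mathcal C$ its cokernel modulo torsion. Both are line bundles, and relative duality gives $\mathcal C^{-1}\cong\mathcal K(1)$. The adjugate of $\phi$ induces a nonzero map $\mathcal C(-k)\to\mathcal K$. Hence $2\deg\mathcal K\ge-(k+1)\delta$. The map $\pi_E$ is defined by the evaluation $\mathcal K\to E_x\otimes\OO_C$, so
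\begin{equation}
\deg\pi_E\le-\deg\mathcal K\le k(k+1)/2 .
\end{equation}

There are thus finitely many possible ramification divisors $D$. For each $D$ there are finitely many line bundles $M$ with $M^2\otimes\omega_C\cong\OO(D)$. For each $M$, the Wronskian map from pencils in $H^0(M)$ to the linear system $|D|$ is finite, for the same reason as in section 3. So, up to M\"obius transformations, only finitely many maps $\pi_E$ occur.

Finally, suppose that $\pi_{E'}=m\circ\pi_E$ for a projective isomorphism $m$. Being unique, $m$ is Galois invariant, so it is defined over $\CC(\PP^3)$. After clearing denominators, it comes from a map $\psi:E\to E'(e)$ that has nonzero determinant and vanishes only in codimension $\ge2$.

The set $Y\subset\PP(E)$ of directions killed by $\psi$ has dimension at most 2. Since (4) is \'etale, so does its preimage. But $K$ has dimension 3, so the lift of a general $l\in K$ misses $Y$. On such a line $\psi$ maps the subbundle $\OO(1)\subset E|_l$ to the subbundle $\OO(1+e)\subset E'(e)|_l$ without vanishing anywhere. Hence $e=0$. Then $\det\psi$ is a nonzero constant, and $E\cong E'$. This proves Theorem 1(b).

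\head{5. Uniqueness}

We begin by recalling why the sheaf $\theta$ determines an instanton bundle. This is Barth's method [B2, BH, OSS]. Write $\PP^3=\PP(U)$. An instanton bundle is the cohomology of a monad
$$V\otimes\OO(-1)\xrightarrow{\ \alpha\ }V''\otimes\OO\xrightarrow{\ \beta\ }V'\otimes\OO(1),$$
with $\dim V=\dim V'=k$ and $\dim V''=2k+2$. For $\phi$ we may take the matrix of linear forms
\begin{equation}
R:V\otimes\OO_G(-1)\to V'\otimes\OO_G,\qquad R(x\wedge y)=\beta(x)\alpha(y).
\end{equation}
The symplectic form on $E$ identifies $V'$ with $V^*$ and makes $R$ symmetric.

Since $V'=H^0(\theta)$, the sheaf $\theta$ determines $R$ up to changes of basis. Now view $R$ as the composite $V\otimes U\to V''\to V'\otimes U^*$. The first map is onto and the second is injective, because $H^0(E^*)=H^0(E)=0$. So $V''$ is the image of the composite, and $R$ determines the monad.

The instanton condition can itself be read from $\theta$. If $S$ is the tautological subbundle on $G$, then $Rp_*q^*S=\OO(-1)$. The projection formula gives, for any bundle,
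\begin{equation}
H^1(E(-2))\cong H^0(G,\theta\otimes S).
\end{equation}

Now let $E$ be an instanton bundle with ordinary divisor $J$, and let $E'$ be any bundle with the same divisor. By the above, it is enough to show that $\theta\cong\theta'$.

Near a singular point where the Hessian has rank $\ge3$, the singular set has dimension at most 1. So the threefold $J$ is a hypersurface that is regular in codimension 1. It is therefore normal and, being connected, irreducible. The sheaves $\theta,\theta'$ have resolutions of length one on $G$, so they are Cohen--Macaulay. They are line bundles on the smooth part of $J$. Thus they are reflexive of rank 1. By (1), their difference
$$\varepsilon=(\theta'\otimes\theta^*)^{**}$$
is 2-torsion in the divisor class group of $J$.

Let $B$ be the finite set consisting of the isolated singular points of $J$ and the exceptional points allowed in the definition of ``ordinary''. Let $l$ be a singular point outside $B$. By the Morse lemma with a parameter, $\tau=z_1^2+z_2^2+z_3^2+\gamma(z_4)$ in suitable local coordinates. Since $l$ is not an isolated singularity, $\gamma=0$. So the germ of $J$ at $l$ is $(\CC^2/\pm1)\times\CC$, whose local class group has order 2.

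The trace of the Hessian at $l$ is nonzero. By Lemma 1(ii), $l$ has order at least 2 {\it for both $E$ and $E'$}. So neither $\theta$ nor $\theta'$ is free at $l$, and both represent the nontrivial local class. Hence $\varepsilon$ is free at $l$.

Thus $\varepsilon$ is a line bundle on $J\setminus B$ with trivial square. If it were nontrivial, it would define an irreducible \'etale double cover of $J\setminus B$. By Bertini's theorem the cover would remain irreducible over a general hyperplane section of $J$. But such a section misses $B$, and it is a two-dimensional complete intersection in $\PP^5$. Complete intersections of dimension $\ge2$, singular or not, are simply connected [FL]. So $\varepsilon$ is trivial, $\theta\cong\theta'$, and $E\cong E'$.

The singular points at which the Hessian has rank $\le2$ or trace zero form a closed subset of $G\times|\OO_G(k)|$. By semicontinuity of fiber dimension, the ordinary divisors form a Zariski open set.

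It remains to find an example in each charge. We use the 't Hooft instantons [JNR, A]. These have centers $y_1,\dots,y_k\in\RR^4$ and scales $\lambda_i>0$, and on the line corresponding to $x\in\RR^4$,
$$R(x)=\operatorname{diag}(|x-y_i|^2)+\lambda\lambda^T .$$
The Pl\"ucker form $\langle\ ,\ \rangle$ has a Lorentzian real form, whose null lines make up $S^4\subset G$. The functions $1$ and $|x-y_i|^2$ extend to linear forms $\ell_0$ and $\ell_i$. Here $\ell_i=\langle n_i,\cdot\rangle$, where $n_0,\dots,n_k$ are real null vectors representing $\infty,y_1,\dots,y_k$, and $\langle n_i,n_j\rangle>0$ for $i\ne j$. With $c_0=1$ and $c_i=\lambda_i^2$ we get
\begin{equation}
\tau=\sum_{i=0}^kc_i\prod_{j\ne i}\ell_j .
\end{equation}
Choose the centers so that any four of the $n_i$ are independent, and choose the scales generically. We sort the points $l\in J$ by how many of the $\ell_i$ vanish there. Recall that $T_lG$, with its conformal structure, is $l^\perp/l$.

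If at most one vanishes, then $l$ is not a base point of the linear system (12), and $J$ is smooth at $l$ by Bertini's theorem. If exactly $\ell_i$ and $\ell_j$ vanish, then $d\tau$ is represented by $c_in_j+c_jn_i$. This vector is not null, so again $J$ is smooth. Four of the forms vanish together at only finitely many points of $G$, since the orthogonal complement of four of the $n_i$ is a definite 2-plane.

Finally, suppose that exactly three vanish, say $\ell_0,\ell_1,\ell_2$. Their differentials are independent, since their Gram matrix $\langle n_i,n_j\rangle$ is invertible. Up to a factor, the Hessian is
$$c_0\,d\ell_1d\ell_2+c_1\,d\ell_0d\ell_2+c_2\,d\ell_0d\ell_1 .$$
This has rank 3, and its trace is $c_0\langle n_1,n_2\rangle+c_1\langle n_0,n_2\rangle+c_2\langle n_0,n_1\rangle>0$. So $J$ is ordinary, and Theorem 1 is proved.

\head{6. Energy Densities and the Information Metric}

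We use the following standard facts. An instanton $A\in\MM_k$ gives an instanton bundle, whose isomorphism class determines $A$ up to gauge. This bundle is trivial on the {\it real} lines, which are the fibers of $\PP^3\to S^4$. On these lines $R$ is the positive definite real symmetric matrix of the ADHM construction [ADHM, A]. The space $\MM_k$ is a connected real-analytic manifold [AHS, T], on which $J$ depends analytically.

On $\RR^4$ the polynomial $\tau=\det R$ is positive, and its leading term is a multiple of $|x|^{2k}$. Osborn's formula [CGOT, O] states that
\begin{equation}
|F_A|^2=-\kappa\,\Delta^2\log\tau
\end{equation}
for a universal constant $\kappa>0$. Suppose that $e(A)=e(A')$. Then the charges agree, and $\log(\tau/\tau')$ is a bounded biharmonic function on $\RR^4$, hence a constant. So {\it two instantons have the same density if and only if they have the same divisor $J$.}

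The 't Hooft example shows that the instantons whose divisor is not ordinary form a proper closed analytic subset of $\MM_k$. Together with Theorem 1(c), this gives the second assertion of Theorem 2. The first assertion follows from Theorem 1(b) and the next lemma.

\noindent{\bf Lemma 3.} {\it For an instanton on $S^4$, every component $K$ of $J$ meets $J^\circ$.}

\noindent{\it Proof:} Every point of $\PP^3$ lies on a real line, and every plane contains one. So $K$ contains neither all the lines through a point nor all the lines in a plane. Let $a\ge1$ be the order of a general line of $K$. Lifting these lines gives a rational map $\pi$ from $q^{-1}(K)$ to $\PP(E)$.

Suppose that $\pi$ is not dominant. By Lemma 2 it is then constant on the general fiber of $p$, and so defines a rational section of $\PP(E)$. This comes from a section $s$ of some $E(e)$ that vanishes in codimension $\ge2$, and $e\ge1$ by stability. On a general $l\in K$, the section $s$ takes values in the subbundle $\OO(a+e)$, so it has a zero. Hence every line of $K$ meets the zero set of $s$. Then $K$ is the set of lines meeting some irreducible curve, and it contains all the lines through a point. This is a contradiction.

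So $\pi$ is dominant. By generic smoothness, for general $l\in K$ the global sections of $N_{\tilde l}$ span its general fiber. Thus $N_{\tilde l}$ has no negative summand. By (2) its degree is $2-2a$. Hence $a=1$ and $N_{\tilde l}$ is trivial, and Lemma 1(i) shows that $l\in J^\circ$. QED.

This proves Theorem 2. We expect that the exceptional set is not needed.

\noindent{\bf Conjecture:} {\it For every $k$, the map $A\mapsto e(A)$ is an injective immersion on $\MM_k$.}

The examples of section 3 show that a proof of injectivity would have to use more than stability.

Our last result concerns the immersion half of the conjecture. Hitchin's information metric assigns to a tangent vector $\dot A$ the squared length $\int\dot e^{\,2}/e$. It is degenerate exactly in the directions with $\dot e=0$. A path of length zero therefore has constant density. By Theorem 2, {\it every nonconstant $C^1$ path in $\MM_k$ has positive length.} There is also a pointwise criterion.

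\noindent{\bf Theorem 3.} {\it Suppose that the lines of order $\ge2$ for $A$ form a set of dimension at most 1. Then the information metric is positive definite at $A$. This is the case for every instanton with ordinary divisor, for every 't Hooft instanton and its conformal images, and for every instanton of charge at most 3.}

\noindent{\it Proof:} Let $\dot R$ be the variation of $R$ in a direction with $\dot e=0$. By (13), $\dot\tau/\tau$ is bounded and biharmonic, hence constant. Rescaling $R$ does not change the instanton, so we may assume that $\dot\tau=0$. Then
\begin{equation}
\operatorname{tr}(\operatorname{adj}(R)\,\dot R)=0
\end{equation}
in the homogeneous coordinate ring of $G$. For $k=1$ this says that $\dot R=0$.

For $k\ge2$, the ideal of $(k-1)\times(k-1)$ minors of $R$ cuts out the lines of order $\ge2$. The ring is Cohen--Macaulay, so by hypothesis this ideal has depth 3, the largest possible value. J\'ozefiak's resolution [J] shows that in this case every symmetric solution of (14) has the form $\dot R=X^TR+RX$. Since $R$ and $\dot R$ are real and linear, we may take $X$ real and constant. So $\dot R$ is an infinitesimal change of basis in $V$. The ADHM data are recovered from $R$ as in section 5, and hence the tangent vector is zero.

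We check the three cases. Lines of order $\ge2$ are singular points of $J$, which settles the first. For a 't Hooft instanton, $R$ is the restriction of the diagonal form with entries $\ell_0,\dots,\ell_k$ to a hyperplane in $\CC^{k+1}$ that contains no coordinate axis. Its corank can be $\ge2$ only where three of the $\ell_i$ vanish, and that locus is a union of conics. The hypothesis is conformally invariant, which settles the second case.

For $k=1$ there are no lines of order $\ge2$. For $k\ge2$, Coand\u a, Tikhomirov and Trautmann [CTT] proved that the lines of order $>k/2$ of an instanton bundle form a set of dimension at most 1. This covers $k=2$ and $k=3$. QED.

\end{document}
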